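# A short proof of the Campbell–Jalowy theorem on zeros of Appell polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Jalowy proved that the zeros of $f_n(\partial_z)z^n$ are asymptotically distributed according to a freely infinitely divisible law, when the zeros of $f_n$ lie in a strip of width $o(n)$ and the associated Lévy pairs converge. Their proof constructs a saddle-point contour by Morse theory. We show that the circle through the saddle point already works, because of the inequality $|(1-w)e^w|\le e^{|w|^2/2}$. The full theorem, including non-real zeros and heavy tails, then follows by dominated convergence. We also prove the converse for real zeros.

## 1. Introduction

### The theorem

Write $\mathbb C_\pm$ for the open upper and lower half-planes. Let $c\in\mathbb R$, let $\Sigma$ be a finite positive measure on $\mathbb R$, and put
$$
R(u)=c+\int k_u\,d\Sigma,\qquad k_u(x)=\frac{u+x}{1-ux},\qquad u\in\mathbb C_- .
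$$
The free Lévy–Khintchine formula [BV, Theorem 5.10] says that $R$ is the $R$-transform of a probability measure $\mu_{c,\Sigma}$ on $\mathbb R$, and that $(c,\Sigma)\mapsto\mu_{c,\Sigma}$ is a bijection onto the freely infinitely divisible laws. The Cauchy transform $G(z)=\int(z-x)^{-1}d\mu_{c,\Sigma}(x)$ maps $\mathbb C_+$ into $\mathbb C_-$, and
$$
\frac1{G(z)}+R(G(z))=z\qquad(z\in\mathbb C_+). \tag{1}
$$
Indeed, (1) holds in a truncated cone by the definition of the $R$-transform, and hence on $\mathbb C_+$ by the identity theorem. We use nothing else from free probability.

Throughout, $f_n$ is an entire function, real on $\mathbb R$, of the form
$$
f_n(z)=e^{-c_nz-\sigma_n^2z^2/2}\prod_j E(\alpha_{j,n}z),\qquad E(w)=(1-w)e^w. \tag{2}
$$
Here $c_n,\sigma_n\in\mathbb R$, the product may be finite or empty, and the nonzero complex numbers $\alpha_{j,n}$ satisfy
$$
\sum_j|\alpha_{j,n}|^2<\infty,\qquad |\operatorname{Im}\alpha_{j,n}^{-1}|\le M_n,\qquad M_n=o(n).
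$$
We consider only $n$ with $M_n<n$. Define a finite complex measure and a number by
$$
\Sigma_n=n\sigma_n^2\delta_0+\frac1n\sum_j\frac{n^2\alpha_{j,n}^2}{1+n^2\alpha_{j,n}^2}\,\delta_{n\alpha_{j,n}},
\qquad b_n=c_n-\int x\,d\Sigma_n(x).
$$
The Appell polynomial $A_n(z)=f_n(\partial_z)z^n$ is real and monic of degree $n$. Let $\rho_n$ be the empirical distribution of its zeros.

**Theorem 1** (Campbell–Jalowy [CJ, Theorem 2.1]). *Suppose that*
$$
b_n\to c\quad\text{and}\quad\int\varphi\,d\Sigma_n\to\int\varphi\,d\Sigma\ \text{ for all bounded continuous }\varphi\text{ on }\mathbb C. \tag{H}
$$
*Then $\rho_n\to\mu_{c,\Sigma}$ weakly, as probability measures on $\mathbb C$.*

Hypothesis (H) is Assumption 1 of [CJ]. The convergence is called "vague" there, but it is applied to bounded continuous functions that do not vanish at infinity (see the proof of [CJ, Proposition 4.1]). It has to be read in that sense: with compactly supported test functions only, the statement is false, as we show in Section 3.

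### Previous work

The Hermite and Laguerre cases are classical. Campbell [Ca] treated $f_n(z)=f(z/n)^n$ for a fixed Laguerre–Pólya function $f$, using the finite free $R$-transform. In that case the zeros are real and the limit has compact support.

To my knowledge, the only proof of the general theorem is the one in [CJ]. It writes $A_n(z)$ as a Cauchy integral and recognizes (1) as the limiting saddle-point equation. Its main difficulty is to find a contour on which that saddle dominates. For this, [CJ]

- proves uniqueness of the saddle, using boundary regularity theorems for freely infinitely divisible laws;
- obtains a contour for the limiting phase from Morse theory with boundary and Hopf's lemma;
- controls the contour where it crosses the zeros of $f_n$, using truncated logarithmic potentials;
- deforms the contour for each $n$ and adapts Perron's method to it.

That analysis also gives the local spacing of the zeros [CJ, Theorem 2.7], a separate result that is not treated here.

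### What is new

We replace all four steps by one explicit inequality, Lemma 2, which holds for each finite $n$. It bounds the integrand by a Gaussian on the *whole circle* through the saddle point. No contour has to be constructed or split into pieces. The other saddle points play no role, and the circle may pass through zeros of $f_n$. Real and non-real zeros are handled by the same computation.

Section 2 contains the complete proof. Section 3 is not needed for it. There we prove that (H) is also necessary when the zeros of $f_n$ are real, as suggested in [CJ, Remark 2.11].

The Cauchy integral, the choice of saddle point and the routine Lemma 1 come from [CJ], and are rederived below. Circular contours are standard when the saddle is real and the function is largest in its direction, as in Hayman's method [Ha]. The bound on $E$ is classical, and underlies for example Szász's inequality [Sz]. The new observation is that this bound makes the circle work at a non-real saddle, and that the condition it requires becomes exactly $\operatorname{Im}z>0$ in the limit.

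## 2. Proof of Theorem 1

Put $F_n(u)=f_n(nu)$ and $\varepsilon_n=M_n/n\to0$. The zeros $r_j=1/(n\alpha_{j,n})$ of $F_n$ satisfy $|\operatorname{Im}r_j|\le\varepsilon_n$, and they are symmetric under conjugation. On the half-plane $\operatorname{Im}u<-\varepsilon_n$ define the holomorphic functions
$$
R_n(u)=-\frac{F_n'(u)}{nF_n(u)}=c_n+n\sigma_n^2u+\frac1n\sum_j\Big(\frac1{r_j-u}-\frac1{r_j}\Big),
\qquad K_n(u)=\frac1u+R_n(u). \tag{3}
$$
Put also $K(u)=1/u+R(u)$, and let $G_n=A_n'/(nA_n)$ be the Cauchy transform of $\rho_n$.

**Lemma 1.** *Under* (H), *$R_n\to R$ locally uniformly on $\mathbb C_-$.*

*Proof.* For $x=1/r_j$ we have
$$
\frac1{r_j-u}-\frac1{r_j}=\frac{x^2u}{1-ux}=\frac{x^2}{1+x^2}\,\big(k_u(x)-x\big).
$$
Since $k_u(0)=u$, this gives
$$
R_n(u)=b_n+\int k_u\,d\Sigma_n. \tag{4}
$$
Fix $\delta>0$. For large $n$, both $\Sigma_n$ and $\Sigma$ are carried by the closed set $X=\{0\}\cup\{x\neq0:|\operatorname{Im}x^{-1}|\le\delta\}$. If $\operatorname{Im}u<-2\delta$, then
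$$
k_u(x)=u+\frac{1+u^2}{x^{-1}-u}
$$
is continuous on $X$ and bounded there by $|u|+(1+|u|^2)/\delta$. It extends from $X$ to a bounded continuous function on $\mathbb C$ by Tietze's theorem, so (H) gives $R_n(u)\to R(u)$.

The total variations of the $\Sigma_n$ are bounded, by (H) and the uniform boundedness principle. So the $R_n$ are locally uniformly bounded on $\operatorname{Im}u<-2\delta$, and Vitali's theorem applies. ∎

The next lemma is the main step. The function $\Psi_n$ in it is the Cauchy integrand $F_n(v)e^{nzv}v^{-n}$ on the circle $v=ue^{it}$, divided by its value at the saddle point $v=u$.

**Lemma 2 (the circle bound).** *Let $y=-\operatorname{Im}u>\varepsilon_n$ and $z=K_n(u)$. For $t\in\mathbb R$ put*
$$
\Psi_n(u,t)=\frac{F_n(ue^{it})}{F_n(u)}\,\exp\big(nzu(e^{it}-1)-int\big).
$$
*Then*
$$
|\Psi_n(u,t)|\le e^{-n\kappa_n(u)(1-\cos t)},\qquad\text{where}\quad
\kappa_n(u)=1+\frac{|u|^2\operatorname{Im}R_n(u)}{y-\varepsilon_n}.
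$$

*Proof.* Since $1+s\le e^s$ for real $s$, every $w\in\mathbb C$ satisfies
$$
|E(w)|^2=\big(1-2\operatorname{Re}w+|w|^2\big)\,e^{2\operatorname{Re}w}\le e^{|w|^2}.
$$
Recentre the product (2) at $u$. By (3), factor by factor, we have for all $h\in\mathbb C$
$$
Q(h):=\frac{F_n(u+h)}{F_n(u)}\,e^{nR_n(u)h}=e^{-n^2\sigma_n^2h^2/2}\prod_jE\Big(\frac h{r_j-u}\Big).
$$
Therefore
$$
|Q(h)|\le e^{nS|h|^2/2},\qquad\text{where}\quad S=n\sigma_n^2+\frac1n\sum_j\frac1{|r_j-u|^2}. \tag{5}
$$

To bound $S$, take imaginary parts in (3). The series $\sum_j\operatorname{Im}(1/r_j)$ converges absolutely, because $|\operatorname{Im}(1/r_j)|\le\varepsilon_n|r_j|^{-2}$, and it vanishes by conjugation symmetry. Hence
$$
-\operatorname{Im}R_n(u)=n\sigma_n^2\,y+\frac1n\sum_j\frac{y+\operatorname{Im}r_j}{|r_j-u|^2}\ \ge\ (y-\varepsilon_n)\,S. \tag{6}
$$

Now take $h=u(e^{it}-1)$, so that $|h|^2/2=|u|^2(1-\cos t)$. Since $z=R_n(u)+1/u$,
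$$
\Psi_n(u,t)=Q(h)\,e^{n(e^{it}-1-it)}.
$$
By (5), $|\Psi_n(u,t)|\le e^{-n(1-|u|^2S)(1-\cos t)}$. By (6), $1-|u|^2S\ge\kappa_n(u)$. ∎

**Lemma 3.** *Suppose that $R_n\to R$ locally uniformly on $\mathbb C_-$. Let $u_n\to u\in\mathbb C_-$, where $\operatorname{Im}K(u)>0$, and put $z_n=K_n(u_n)$. Then $A_n(z_n)\ne0$ for large $n$, and $G_n(z_n)\to u$.*

*Proof.* Expanding $f_n$ in its Taylor series shows that $A_n(z)/n!$ is the coefficient of $\xi^n$ in $f_n(\xi)e^{z\xi}$. Hence $A_n'(z)/n!$ is the coefficient of $\xi^n$ in $\xi f_n(\xi)e^{z\xi}$. Cauchy's formula on the circle $\xi=nu_ne^{it}$ gives
$$
A_n(z_n)=C_nI_{n,0},\qquad A_n'(z_n)=nu_nC_nI_{n,1}, \tag{7}
$$
where
$$
I_{n,m}=\int_{-\pi}^{\pi}e^{imt}\,\Psi_n(u_n,t)\,dt,\qquad
C_n=\frac{n!\,F_n(u_n)\,e^{nz_nu_n}}{2\pi\,(nu_n)^n}\ne0 .
$$
We substitute $t=s/\sqrt n$ and apply dominated convergence.

*Domination.* Let $y=-\operatorname{Im}u$. Since $\operatorname{Im}(1/u)=y/|u|^2$,
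$$
\kappa_n(u_n)\to\kappa:=1+\frac{|u|^2\operatorname{Im}R(u)}y=\frac{|u|^2}{y}\operatorname{Im}K(u)>0.
$$
Also $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$. So for large $n$, Lemma 2 gives
$$
|\Psi_n(u_n,s/\sqrt n)|\le e^{-\kappa s^2/\pi^2}\qquad(|s|\le\pi\sqrt n). \tag{8}
$$

*Pointwise limit.* For $t$ in a small fixed interval around $0$ and large $n$, the points $u_ne^{it}$ stay in a compact subset of $\mathbb C_-$. On that interval $\Psi_n(u_n,t)=e^{n\phi_n(t)}$, where
$$
\phi_n(0)=0,\qquad \phi_n'(t)=iu_ne^{it}\big(z_n-K_n(u_ne^{it})\big).
$$
Thus $\phi_n'(0)=0$, and $\phi_n''$ converges uniformly near $0$ to a continuous function. Call its value at $0$ by the name $-a$, so that $a=-u^2K'(u)$. By Taylor's formula,
$$
\Psi_n(u_n,s/\sqrt n)\to e^{-as^2/2}\qquad\text{for every }s\in\mathbb R.
$$
The bound (8) forces $\operatorname{Re}a>0$.

Consequently, for both $m=0$ and $m=1$,
$$
\sqrt n\,I_{n,m}\to\int_{\mathbb R}e^{-as^2/2}\,ds=\sqrt{2\pi/a}\ne0 .
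$$
The lemma follows from (7). ∎

**Proof of Theorem 1.** Let $z_n\to z\in\mathbb C_+$ be any convergent sequence. By Lemma 1, $K_n-z_n\to K-z$ locally uniformly on $\mathbb C_-$. By (1), the limit is nonconstant and vanishes at $G(z)$. Hurwitz's theorem gives points $u_n\to G(z)$ with $K_n(u_n)=z_n$ for large $n$. Lemma 3 then shows that
$$
A_n(z_n)\ne0\ \text{ for large }n,\qquad G_n(z_n)\to G(z).
$$
Since the sequence $(z_n)$ was arbitrary, each compact subset of $\mathbb C_+$ is free of zeros of $A_n$ for large $n$. The same holds in $\mathbb C_-$, because $A_n$ is real.

Let $\rho$ be any subsequential limit of $(\rho_n)$ in the weak-$*$ topology of $C_0(\mathbb C)^*$. By the previous paragraph, $\rho$ is carried by $\mathbb R$. Fix $z\in\mathbb C_+$ and a closed disc in $\mathbb C_+$ centred at $z$. This disc has no $\rho$-mass, and no $\rho_n$-mass for large $n$. Outside it, $x\mapsto1/(z-x)$ agrees with a function in $C_0(\mathbb C)$. Hence
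$$
\int\frac{d\rho(x)}{z-x}=\lim G_n(z)=G(z).
$$
By Stieltjes inversion, $\rho=\mu_{c,\Sigma}$. So the whole sequence $\rho_n$ converges weak-$*$ to $\mu_{c,\Sigma}$. The limit is a probability measure, so the convergence is weak. ∎

## 3. The hypothesis

### Escape of mass must be excluded

Take $f_n(z)=(1-a_n^2z^2)^n$ with $a_n\ge1$. Then $b_n=0$ and
$$
\Sigma_n=\frac{n^2a_n^2}{1+n^2a_n^2}\,(\delta_{na_n}+\delta_{-na_n}).
$$
These measures tend to $0$ against every continuous function that vanishes at infinity. We have $A_n(z)=a_n^nP_n(z/a_n)$, where
$$
P_n(z)=(1-\partial_z^2)^nz^n=\sum_{0\le k\le n/2}(-1)^k\binom nk\frac{n!}{(n-2k)!}\,z^{n-2k}.
$$
The polynomial $P_n$ has at most a simple zero at $0$. Choose $a_n$ so large that all nonzero roots of $A_n$ have modulus at least $n$. Then $\rho_n$ has no weak limit. In particular, it does not tend to $\mu_{0,0}=\delta_0$.

Escape of mass is the only difference between the two readings of "vague". More precisely, suppose that $\Sigma_n\to\Sigma$ against compactly supported continuous functions and that $\Sigma_n(\mathbb C)\to\Sigma(\mathbb R)$. Then $\Sigma_n\to\Sigma$ as in (H).

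For positive measures this is standard. In general, the weights of $\Sigma_n$ away from $0$ are $1/(n(1+r_j^2))$, and
$$
\big|r_j^2-|r_j|^2\big|\le2\varepsilon_n|r_j|\le\varepsilon_n(1+|r_j|^2).
$$
So $\Sigma_n$ has density $1+O(\varepsilon_n)$, uniformly, with respect to a positive measure. As $\Sigma_n(\mathbb C)$ is bounded, the two measures differ by $o(1)$ in total variation, and the positive case applies.

### The converse for real zeros

**Theorem 2.** *Suppose that all zeros of all $f_n$ are real, and that $\rho_n$ converges weakly to a probability measure $\mu$. Then* (H) *holds for some pair $(c,\Sigma)$, and $\mu=\mu_{c,\Sigma}$.*

*Proof.* Here $\Sigma_n$ is a positive measure on $\mathbb R$, and $\operatorname{Im}R_n\le0$ on $\mathbb C_-$ by (6). Also $A_n$ has only real zeros, by the classical fact that $f(\partial_z)$ preserves real-rootedness for $f$ in the Laguerre–Pólya class. Note that all proofs in Section 2 apply along subsequences, and that the proof of Lemma 3 works for any holomorphic limit $R$.

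We claim that
$$
\lim_{\lambda\downarrow0}\ \limsup_{n\to\infty}\ |\lambda R_n(-i\lambda)|=0. \tag{9}
$$
If not, there are $\delta\in(0,1)$ and, along a subsequence, positive numbers $\lambda_n\to0$ with $|\lambda_nR_n(-i\lambda_n)|\ge\delta$. Each $R_n$ is holomorphic at $0$, so by decreasing $\lambda_n$ we may assume equality.

Put $\tilde f_n(z)=f_n(\lambda_nz)$, which again has the form (2) and real zeros, and mark the associated objects with a tilde. Then
$$
\tilde R_n(u)=\lambda_nR_n(\lambda_nu),\qquad \tilde A_n(z)=\lambda_n^nA_n(z/\lambda_n).
$$
In particular, $\tilde\rho_n\to\delta_0$ weakly on $\mathbb R$. Since $\operatorname{Im}\tilde R_n\le0$ and $|\tilde R_n(-i)|=\delta$, Montel's theorem gives a further subsequence along which $\tilde R_n$ converges locally uniformly on $\mathbb C_-$.

Along it, $z_n=i+\tilde R_n(-i)$ tends to a point $z$ with $|z-i|=\delta$, so $z\in\mathbb C_+$. Lemma 3 with $u_n=-i$ gives $\tilde G_n(z_n)\to-i$. But $\tilde\rho_n\to\delta_0$ gives $\tilde G_n(z_n)\to1/z$. Hence $z=i$, a contradiction. This proves (9).

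By (4),
$$
-\operatorname{Im}\big(\lambda R_n(-i\lambda)\big)=\int\frac{\lambda^2(1+x^2)}{1+\lambda^2x^2}\,d\Sigma_n(x).
$$
For $0<\lambda\le1$, the integrand is at least $\lambda^2$ everywhere, and at least $1/2$ for $|x|\ge1/\lambda$. So (9) shows that $(\Sigma_n)$ is bounded in mass and tight. Then $(b_n)$ is bounded too, by (4) at $u=-i\lambda$ for one small $\lambda$.

Every subsequence therefore has a further subsequence along which (H) holds for some pair $(c,\Sigma)$. Theorem 1 gives $\mu=\mu_{c,\Sigma}$. Since $\mu$ determines the pair, (H) holds along the whole sequence. ∎

Theorem 2 does not extend to non-real zeros. For $f_n(z)=1+z^{n+1}$ we may take $M_n=1$, and $A_n(z)=z^n$. But $\Sigma_n$ is carried by the circle $|x|=n$ and its total mass tends to $1$, so (H) fails.

## References

[BV] H. Bercovici and D. Voiculescu, *Free convolution of measures with unbounded support*, Indiana Univ. Math. J. 42 (1993), 733–773.

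[Ca] A. Campbell, *Free infinite divisibility, fractional convolution powers, and Appell polynomials*, Doc. Math. (2026), DOI 10.4171/DM/1071; arXiv:2412.20488.

[CJ] A. Campbell and J. Jalowy, *Pólya–Schur problems and free probability*, arXiv:2605.31356 (2026).

[Ha] W. K. Hayman, *A generalisation of Stirling's formula*, J. Reine Angew. Math. 196 (1956), 67–95.

[Sz] O. Szász, *On sequences of polynomials and the distribution of their zeros*, Bull. Amer. Math. Soc. 49 (1943), 377–383.
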